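# A leading-term proof of irreducibility for Whittaker modules of $\mathcal W_{1+\infty}$ at $c=-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović and Pedić Tomić obtained irreducible $\mathcal W_{1+\infty,-1}$-modules $L(d,\lambda,\mu)$ as quotients of Whittaker modules for the Weyl vertex algebra. We prove irreducibility directly over the Heisenberg–Virasoro subalgebra, by reading off the leading terms of three fields. The same computation gives cyclicity, all submodules, and the exact condition for $L(d,\lambda,\mu)$ to be a tensor product. Two implications in their main theorem are false as stated. We disprove them and prove the corrected equivalence.

## 1. Setting and results

### Notation

Modules over vertex algebras are weak modules, and a prime on a field or Laurent series denotes $d/dz$. The Weyl vertex algebra $M$ is generated by
$$a(z)=\sum_{i\in\mathbb Z} a(i)z^{-i-1},\qquad a^*(z)=\sum_{j\in\mathbb Z} a^*(j)z^{-j},\qquad [a(i),a^*(j)]=\delta_{i+j,0}.$$
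Put
$$J(z)={:}a\,a^*{:}=\sum_k J(k)z^{-k-1},\qquad T(z)={:}a\,(a^*)'{:}=\sum_k T(k)z^{-k-2}.$$
The operators $1,J(k),T(k)$ span the Heisenberg–Virasoro algebra $\mathcal H$. The Lie algebra $\widehat{\mathfrak{gl}}$ acts through the operators ${:}a(i)a^*(j){:}$.

Let $\mathcal W$ be the kernel of $J(0)$ in $M$. By Kac–Radul [KR] and Wang [W],
$$\mathcal W\cong\mathcal W_{1+\infty,-1}\cong\mathcal M(2)\otimes M_1(1).$$
Here $M_1(1)$ is generated by $J$, with $[J(k),J(l)]=-k\delta_{k+l,0}$. Its commutant $\mathcal M(2)$ is the singlet algebra, with Virasoro field
$$\omega(z)=T-\tfrac12J'+\tfrac12{:}JJ{:}=\sum_k\omega(k)z^{-k-2}.$$

Fix $\lambda=(\lambda_0,\dots,\lambda_n)$ and $\mu=(\mu_1,\dots,\mu_m)$. As in [AP], both are nonzero, so we take
$$n\ge0,\qquad m\ge1,\qquad \lambda_n\mu_m\ne0,$$
and set all other $\lambda_i,\mu_j$ equal to zero. The Whittaker module $N=M_1(\lambda,\mu)$ of [ALPY] is generated by a vector $w$ with defining relations
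$$a(i)w=\lambda_iw\quad(i\ge0),\qquad a^*(j)w=\mu_jw\quad(j\ge1).$$
Write $I$ for the operator $J(0)$ on $N$.

For $s\in\mathbb Z$, let $\rho_s(N)$ be the twist of $N$ by $a(i)\mapsto a(i+s)$, $a^*(j)\mapsto a^*(j-s)$. Substitution shows that this twist replaces
$$J(k)\ \text{ by }\ J(k)+s\delta_{k,0},\qquad T(k)\ \text{ by }\ T(k)-sJ(k)+\text{const}\cdot\delta_{k,0}.\tag{1}$$
Since $J(0)$ commutes with $\mathcal W$ and with $\widehat{\mathfrak{gl}}$, both act on
$$L_s(d)=\rho_s(N)/(I-d)N\qquad(d\in\mathbb C).$$
The image $\bar w$ of $w$ is a Whittaker vector: it is a common eigenvector of the operators $a(i)a^*(j)$ of $N$ with $i\ge0$, $j\ge1$.

A $\mathcal W$-module is *of type (1)* if it is $Z_1\otimes Z_2$, where $Z_1$ and $Z_2$ are irreducible Whittaker modules for $\mathcal M(2)$ and $M_1(1)$. Explicitly:

- As in [T], $Z_1$ contains, for some $r\ge1$, a common eigenvector of the $\omega(k)$, $k\ge r$, whose eigenvalue is nonzero for $k=2r$ and zero for $k>2r$.
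- $Z_2=F_\chi=\mathbb C[t_1,t_2,\dots]$, where $J(0)=\chi_0$, and $J(-k)=t_k$, $J(k)=\chi_k-k\,\partial/\partial t_k$ for $k\ge1$. Almost all the scalars $\chi_k$ are zero.

Finally, $\Pi(0)=M_{\gamma,\delta}(1)\otimes\mathbb C[\mathbb Z\gamma]$ is the half-lattice vertex algebra, with $\langle\gamma,\gamma\rangle=\langle\delta,\delta\rangle=0$ and $\langle\gamma,\delta\rangle=2$. It contains $M$ through the standard bosonization (see [ALZ]):
$$a=e^\gamma,\qquad a^*=-\tfrac12\bigl(\gamma(-1)+\delta(-1)\bigr)e^{-\gamma},\qquad J=\tfrac12(\gamma-\delta).\tag{2}$$

### Previous results

The main theorem of Adamović and Pedić Tomić [AP, Theorem 1.3] says that the modules of type (1) and the modules $L_s(d)=\widetilde\rho_s(L(d,\lambda,\mu))$ are irreducible over $\mathcal W$. It also asserts that the following are equivalent:

- **(a)** $L_s(d)$ is of type (1).
- **(b)** $N$ has the structure of a $\Pi(0)$-module.
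- **(c)** $n=0$.

Their Theorem 1.4 says that $L_0(d)$ is *typical*, meaning irreducible over $\mathcal H$. All references to [AP] are to its arXiv version.

Theirs is the only earlier proof I know. It proves cyclicity over $\widehat{\mathfrak{gl}}$ by a double induction, transfers this to $\mathcal W$ by a holomorphic extension argument, and then classifies the Whittaker vectors. Typicality uses, in addition, a relation of weight six in $\mathcal M(2)$ and an argument of Tanabe [T]. Arbitrary tensor products are excluded using results of Tan, Yao and Zhao [TYZ].

### What is proved here

**Theorem 1.** Let $s\in\mathbb Z$ and $d\in\mathbb C$.

1. Modules of type (1) are irreducible.
2. The vector $w$ generates $\rho_s(N)$ over $\mathcal H$. The module $L_s(d)$ is nonzero and irreducible over each of $\mathcal H$, $\mathcal W$ and $\widehat{\mathfrak{gl}}$.
3. Over each of these three algebras, the submodules of $\rho_s(N)$ are exactly the spaces $f(I)N$, with $f$ a polynomial.

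By cyclicity, $(I-d)N$ is the submodule generated by $(I-d)\mathbb C[I]w$. So our quotients are those of [AP].

**Theorem 2.** The action of $M$ on $N$ always extends to $\Pi(0)$, and $\gamma(0)=-(n+1)$ in every extension. For all $s$ and $d$, the following are equivalent:

- **(a)** $L_s(d)$ is of type (1).
- **(a′)** $L_s(d)$ is a tensor product of some $\mathcal M(2)$-module and some $M_1(1)$-module.
- **(b′)** $N$ extends to a $\Pi(0)$-module in which $w$ is an eigenvector of all $\gamma(k),\delta(k)$ with $k\ge1$.
- **(c′)** $n=0$ and $m=1$.

Thus (a) ⇒ (c) ⇒ (b) holds, but **both converses are false**, and the equivalence in [AP] cannot be proved as printed. The rest of their Theorems 1.3 and 1.4 is proved here in full.

The main new contribution is the proof in Section 2, which replaces the separate arguments for cyclicity, irreducibility and typicality by one proposition. Theorem 1(3) and the corrections in Theorem 2 are also new, to my knowledge. No result of [AP], [T] or [TYZ] is used.

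Taking leading terms on a Fock space is a familiar method. It is used for Heisenberg Whittaker modules by Tanabe [T, Lemma 2.1] and, under a nondegeneracy condition, by Adamović and Yu [AY, §5]. The point here is that two Wronskians separate the modes of $a$ from those of $a^*$, and that the only variable left over is the leading term of $I$.

## 2. Irreducibility

We use one standard fact.

**Lemma 3.** Let $E$ be a vector space. A subspace of $E\otimes\mathbb C[t_1,t_2,\dots]$ stable under all $t_i$ and all $\partial/\partial t_i$ equals $E_0\otimes\mathbb C[t_1,t_2,\dots]$ for some subspace $E_0\subseteq E$.

*Proof.* Let $\sum e_\nu\otimes t^\nu$ lie in the subspace, and choose a term of maximal total degree. Applying $\partial^\nu$ shows that $e_\nu\otimes1$ lies in the subspace. Subtract $e_\nu\otimes t^\nu$ and repeat. ∎

### The polynomial model

Write
$$a(z)=\lambda(z)+\beta(z),\qquad a^*(z)=\mu(z)+\beta^*(z),$$
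where $\lambda(z)=\sum\lambda_iz^{-i-1}$ and $\mu(z)=\sum\mu_jz^{-j}$. By the PBW theorem,
$$N=\mathbb C[x_0,x_1,\dots,y_1,y_2,\dots],\qquad w=1,$$
and for $i\ge0$, $j\ge1$,
$$\beta(i)=\partial_{x_i},\qquad \beta(-j)=y_j,\qquad \beta^*(-i)=x_i,\qquad \beta^*(j)=-\partial_{y_j}.$$

Grade $N$ by $\deg x_i=i+\frac12$ and $\deg y_j=j-\frac12$, and put $\deg z=-1$. Then $\beta(z)$ and $\beta^*(z)$ are homogeneous of degree $\frac12$. The leading terms of $\lambda(z)$ and $\mu(z)$ have the *larger* degrees $n+1$ and $m$.

For $0\ne f\in N$, let $\operatorname{top}f$ be its homogeneous component of highest degree. For a subspace $S$, let $\operatorname{gr}S$ be the span of the tops of its nonzero elements. We have two elementary rules.

- **(G1)** If $S\subseteq S_1$ and $\operatorname{gr}S=\operatorname{gr}S_1$, then $S=S_1$. To see this, cancel top components and induct on the degree.
- **(G2)** Suppose an operator $X$ preserves $S$ and is the sum of a homogeneous operator $X_0$ and operators of lower degree. Then $X_0$ preserves $\operatorname{gr}S$, because $X_0(\operatorname{top}f)$ is either zero or $\operatorname{top}(Xf)$.

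### Three leading terms

The coefficients of the following three fields belong to $\mathcal H$, since $\lambda(z)$ and $\mu(z)$ are Laurent polynomials:
$$\begin{aligned}
\lambda(J'-T)-\lambda'J&={:}(\lambda\beta'-\lambda'\beta)(\mu+\beta^*){:},\\
\mu T-\mu'J&={:}(\lambda+\beta)\bigl(\mu(\beta^*)'-\mu'\beta^*\bigr){:},\\
J-\lambda\mu&=\lambda\beta^*+\mu\beta+{:}\beta\beta^*{:}.
\end{aligned}$$
Put
$$h=\max(n+1,m),\qquad p=\lambda_{h-1},\qquad q=\mu_h.$$
Thus $p\ne0$ exactly when $h=n+1$, and $q\ne0$ exactly when $h=m$. The components of highest degree of the three fields are
$$\lambda_n\mu_m\sum_i(n-i)\,\beta(i)\,z^{-i-n-m-3},\tag{3}$$
$$\lambda_n\mu_m\sum_j(m-j)\,\beta^*(j)\,z^{-j-n-m-2},\tag{4}$$
$$z^{-h}\bigl(p\,\beta^*(z)+q\,\beta(z)\bigr)=:\sum_k\ell_k\,z^{-k-1}.\tag{5}$$

For $k<h$, the operator $\ell_k$ is multiplication by the nonzero linear form $p\,x_{h-1-k}+q\,y_{h-k}$, of degree $h-k-\frac12>0$. Constants have lower degree, so
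$$\operatorname{top}\bigl((J(k)-c)f\bigr)=\ell_k\operatorname{top}f\qquad(k<h,\ c\in\mathbb C,\ f\ne0).\tag{6}$$
We single out two coefficients of (5):
$$\ell:=\ell_0=p\,x_n+q\,y_m,\qquad D:=\ell_{n+m}=q\,\partial_{x_n}-p\,\partial_{y_m}.$$
Note that $D\ne0$ and $D(\ell)=0$.

**Proposition 4.** If $S$ is a nonzero $\mathcal H$-submodule of $N$, then $\operatorname{gr}S=\ell^{\,r}N$ for some $r\ge0$.

*Proof.* By (G2) and (3)–(5), $\operatorname{gr}S$ is stable under $\beta(i)$ for $i\ne n$, under $\beta^*(j)$ for $j\ne m$, and under $D$. These operators include multiplication by every variable, so $\operatorname{gr}S$ is an ideal.

Replace the variables $x_n,y_m$ by $\ell$ and a second linear form $\tilde\ell$ in $x_n,y_m$ with $D(\tilde\ell)=1$. Then $D=\partial/\partial\tilde\ell$. So $\operatorname{gr}S$ is stable under differentiation in every variable other than $\ell$.

By Lemma 3 with $E=\mathbb C[\ell]$, the ideal $\operatorname{gr}S$ is generated by its intersection with $\mathbb C[\ell]$. This intersection is a nonzero graded ideal of $\mathbb C[\ell]$, so it is generated by a power of $\ell$. ∎

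### Proof of Theorem 1

(1) By Lemma 3, a submodule of $Z_1\otimes F_\chi$ has the form $E_0\otimes F_\chi$. The space $E_0$ is $\mathcal M(2)$-stable, so it is $0$ or $Z_1$.

(2) By equation (1), the $\mathcal H$-submodules of $\rho_s(N)$ do not depend on $s$. The submodule generated by $w$ has $1$ in its associated graded space. It therefore equals $N$, by Proposition 4 and (G1).

By (6), $\operatorname{gr}\bigl((I-d)N\bigr)=\ell N$, so $(I-d)N\ne N$. If an $\mathcal H$-submodule $S$ contains $(I-d)N$, Proposition 4 forces $\operatorname{gr}S$ to be $\ell N$ or $N$. By (G1), $S$ is $(I-d)N$ or $N$. Hence $L_s(d)$ is irreducible over $\mathcal H$.

Every $\mathcal W$-submodule is an $\mathcal H$-submodule. So is every $\widehat{\mathfrak{gl}}$-submodule, because on any given vector $J(k)$ and $T(k)$ are finite linear combinations of the ${:}a(i)a^*(j){:}$. This proves (2).

(3) Each $f(I)N$ is a submodule for all three algebras. Conversely, let $S$ be a nonzero $\mathcal H$-submodule. We induct on its exponent $r$ in Proposition 4. If $r=0$, then $S=N$.

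If $r>0$, choose a proper submodule $S_1\supseteq S$ of least exponent. It is maximal, by (G1). By Schur's lemma for irreducible modules of countable dimension over $\mathbb C$, $I$ acts on $N/S_1$ as a scalar $d$. Hence $S_1=(I-d)N$, by part (2). Thus $S=(I-d)S_2$, where $S_2=\{f:(I-d)f\in S\}$ is a submodule. By (6) its exponent is $r-1$, and the induction is complete. ∎

## 3. Tensor products

We prove that (a), (a′) and (c′) are equivalent. Condition (c′) says that $h=1$, and (a) ⇒ (a′) is trivial.

For $i+j\ge h$, the operators $a(i)$ and $a^*(j)$ commute. Their product kills $w$ unless $i\le n$ and $j\le m$, and in that case $i\ge0$ and $j\ge1$. Therefore, for $k\ge h$,
$$J(k)w=\sum_{i+j=k}\lambda_i\mu_j\,w,\qquad T(k)w=-\sum_{i+j=k}j\,\lambda_i\mu_j\,w.\tag{7}$$

**(c′) ⇒ (a).** Let $h=1$. By (1) and (7), in $L_s(d)$ we have $J(k)\bar w=\chi_k\bar w$ for $k\ge0$, where
$$\chi=(d+s,\ \lambda_0\mu_1,\ 0,\ 0,\dots).$$
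Let $Z_1$ be the space of all vectors satisfying these equations. It is an $\mathcal M(2)$-module, and
$$Z_1\otimes F_\chi\to L_s(d),\qquad v\otimes f\mapsto f\bigl(J(-1),J(-2),\dots\bigr)v$$
is a $\mathcal W$-homomorphism. It is injective on $Z_1\otimes1$, hence injective by Lemma 3. Since $L_s(d)$ is irreducible, the map is surjective and $Z_1$ is irreducible.

Equations (1) and (7) also give $T(1)\bar w\in\mathbb C\bar w$ and $T(k)\bar w=0$ for $k\ge2$. The formula for $\omega(z)$ then gives
$$\omega(1)\bar w\in\mathbb C\bar w,\qquad \omega(2)\bar w=\tfrac12(\lambda_0\mu_1)^2\bar w\ne0,\qquad \omega(k)\bar w=0\quad(k>2).$$
So $Z_1$ is a Whittaker module.

**(a′) ⇒ (c′).** Let $U$ be the algebra of operators on $L_s(d)$ generated by the $J(k)$. Suppose $L_s(d)\cong Z_1\otimes Z_2$. Then $Z_2$ is irreducible, and $L_s(d)$ is a direct sum of copies of $Z_2$ as a $U$-module. Hence $U\bar w$ has finite length. We show that this fails when $h\ge2$.

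Consider the monomials
$$J^e=\prod_{k<h,\ k\ne0}J(k)^{e_k},$$
with $k$ increasing from left to right. By (6), $\operatorname{top}(J^ew)=\prod\ell_k^{e_k}$.

The linear forms $\ell_k$, $k<h$, have distinct degrees, so they are linearly and hence algebraically independent. The top of a nontrivial linear combination of the $J^ew$ is therefore a nonzero polynomial in the $\ell_k$ with $k\ne0$. It does not lie in $\ell_0N=\operatorname{gr}\bigl((I-d)N\bigr)$. Thus the vectors $J^e\bar w$ are linearly independent.

By (7), $J(1)^t\bar w$ is an eigenvector of all $J(k)$ with $k\ge h$. It is also an eigenvector of $J(0)$. Since $1<h$, the PBW theorem gives
$$U\,J(1)^t\bar w=\operatorname{span}\{J^e\bar w:e_1\ge t\}\qquad(t=0,1,2,\dots).$$
This is an infinite strictly decreasing chain of submodules of $U\bar w$, a contradiction. ∎

## 4. The action of $\Pi(0)$

The algebra $\Pi(0)$ is known to be the localization of $M$ at $a$ (see [ALZ]). We invert $a(z)$ on $N$ and check directly that this gives an action.

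In $\Pi(0)$ put $b=e^{-\gamma}$. Then $\gamma(z)=a'(z)b(z)$, so by (2) the elements $a,a^*,b$ generate $\Pi(0)$. All modes of $a$ and $b$ commute with one another, and
$$a(z)b(z)=1,\qquad [a^*(j),b(z)]=z^{j-1}b(z)^2.\tag{8}$$

**Inverting $a(z)$.** For an integer $t\ge0$, let $N_t$ be spanned by the monomials whose part in the variables $x_i$ has degree at most $t$. The negative powers of $z$ in $\beta(z)$ come from the terms $z^{-i-1}\partial_{x_i}$, which lower this degree by at least $(i+1)/2$. Hence $\beta(z)$ acts on $N_t((z))$, and
$$\beta(z)^kN_t[[z]]\subseteq z^{-2t}N_t[[z]]\qquad\text{for all }k\ge0.$$
Since $\lambda(z)^{-1}\in z\,\mathbb C[[z]]$, the geometric series
$$b(z)=\sum_{k\ge0}(-1)^k\lambda(z)^{-k-1}\beta(z)^k$$
converges $z$-adically. It defines a field on $N$, inverse to $a(z)$ on $\bigcup_tN_t((z))$.

On each $N_t$ the modes of $b(z)$ are polynomials in the $a(i)$, so all these modes commute. The second relation in (8) follows from the first and from $[a^*(j),a(z)]=-z^{j-1}$.

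**The module structure.** We now have three mutually local fields $a,a^*,b$ on $\Pi(0)\oplus N$. By Li's theorem [Li], mutually local fields on a vector space generate a vertex algebra for which that space is a module. Call this vertex algebra $G$. The relations above hold in $G$, since they are expressed by the products of the generating fields.

Restriction to the first summand gives a surjective homomorphism $\pi:G\to\Pi(0)$. It is injective on the copy of $M$ generated by $a$ and $a^*$. We show that it is injective on $G$.

Let $C\subseteq G$ be the commutative vertex subalgebra generated by $a$ and $b$. It is a differential ring in which $b=a^{-1}$. Each $c\in C$ satisfies $a^tc\in M$ for some $t$, so $\pi$ is injective on $C$.

By the commutation relations, every nonzero $g\in G$ can be written as $\sum P_\nu c_\nu$, where $0\ne c_\nu\in C$ and the $P_\nu$ are distinct monomials in $a^*(0),a^*(-1),\dots$. For $i\ge0$, the mode $a(i)$ kills $C$ and differentiates with respect to $a^*(-i)$. If $g\in\ker\pi$, differentiating as in Lemma 3 puts some $c_\nu$ in $\ker\pi$, which is impossible.

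Thus $G\cong\Pi(0)$, and $N$ is a $\Pi(0)$-module.

**End of the proof of Theorem 2.** Take any extension of the $M$-action to $\Pi(0)$. The modes of $a$ and $\gamma$ commute, and $a'(z)=\gamma(z)a(z)$. Let $R$ be the commutative algebra generated by these modes, modulo the annihilator of $w$.

In $R((z))$ we have $a(z)=z^{-n-1}u(z)$, with $u\in R[[z]]$ and $u(0)=\lambda_n\ne0$. Hence $\gamma(z)=-(n+1)z^{-1}+u'/u$, and so
$$\gamma(0)w=-(n+1)w,\qquad \gamma(k)w=0\quad(k\ge1).$$
As $\gamma(0)$ commutes with $M$, it equals $-(n+1)$ on all of $N$.

Since $\delta=\gamma-2J$, condition (b′) holds exactly when $w$ is an eigenvector of all $J(k)$ with $k\ge1$. This is true for $h=1$ by (7), and false for $h\ge2$ by (6) with $k=1$. So (b′) ⇔ (c′). ∎

## 5. The two false implications

**(c) does not imply (a).** Take $n=0$ and $m=2$. By Section 3, $L_s(d)$ is not a tensor product. The argument in [AP, §8.1] identifies $w$, whenever $n=0$, with an eigenvector of the positive Heisenberg modes. That identification fails here, because
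$$J(1)w=\lambda_0\mu_1\,w+\mu_2\,a(-1)w.$$
There is also a check by symmetry. The automorphism $a\mapsto a^*$, $a^*\mapsto-a$ of $M$ preserves both tensor factors of $\mathcal W$ and interchanges the pole orders $n+1$ and $m$. Any correct criterion must be symmetric in these two numbers, as $\max(n+1,m)=1$ is.

**(b) does not imply (c).** By Section 4, every $n\ge1$ gives a counterexample. In [AP] this implication is only asserted in a remark. By Theorem 2, (b) ⇔ (c) becomes true if one adds the requirement $\gamma(0)=-1$ to (b).
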